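\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}

\title[Ginibre moments and the central limit theorem]{Characteristic polynomials of complex Ginibre matrices and the central limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dea\~no and Simm on the even moments of the characteristic polynomial of an $N\times N$ complex Ginibre matrix. The theorem describes these moments uniformly up to the boundary of the spectrum, where the largest eigenvalue of a GUE matrix of fixed size, and with it Painlev\'e IV, enters the asymptotics. Our argument works with matrix entries and uses no joint eigenvalue density. The underlying duality is reduced to comparing two $2\times 2$ determinants, and the limit $N\to\infty$ is the central limit theorem for a sum of independent matrices of rank one. We also obtain a relative error of order $N^{-1/2}$, and recover from the same identities the merging of singularities in the bulk, which involves Painlev\'e V.
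\end{abstract}

\maketitle

\section{Introduction and results}

This paper is concerned with the moments
\begin{equation}
R_{2k}(z):=\E\left(|\det(G_N-z)|^{2k}\right),\qquad k\in\mathbb{N},\quad z\in\C, \label{moments}
\end{equation}
where $G_N=N^{-1/2}Z$ and $Z$ is an $N\times N$ matrix of independent standard complex Gaussian variables. For large $N$ the eigenvalues of $G_N$ fill the unit disc, and \eqref{moments} measures the effect of inserting a point charge at $z$. Strictly inside the disc, Webb and Wong \cite{WW} showed by Riemann--Hilbert analysis, also for non-integer exponents, that $R_{2k}(z)$ is asymptotic to
\begin{equation}
\Lambda_k(z):=e^{Nk(|z|^2-1)}\,N^{k^2/2}\,\frac{(2\pi)^{k/2}}{G(1+k)}. \label{Lambda}
\end{equation}
Here $G$ is the Barnes function, so that $G(1+k)=\prod_{j=0}^{k-1}j!$. The principal result of Dea\~no and Simm \cite{DS}, Theorem \ref{th:main} below, supplies the correction needed when $z$ may approach the unit circle.

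The known route to that result starts from a \textit{duality} exchanging the roles of $N$ and $k$, found by Nishigaki and Kamenev \cite{NK} with Grassmann integration. It has since been derived with symmetric functions \cite{FR,SS} and with the heat equation \cite{Gr,LZ}; see \cite{Fo} for a survey. In \cite{DS} it is deduced from the eigenvalue density of $G_N$, through the formula of Akemann and Vernizzi \cite{AV}, a confluent limit and Andr\'eief's identity. The dual average is written as an integral over Laguerre eigenvalues. Its limit is found by dominated convergence, with a further argument for uniformity in $z$, and is identified by means of the GUE eigenvalue density and its normalization.

We show that none of the three eigenvalue densities is needed. If the dual average is kept in matrix form, it is the probability that a sum of $N+k$ independent $k\times k$ matrices, whose law does not involve $z$, exceeds $N|z|^2I$. The GUE then arises as the Gaussian in the ordinary central limit theorem, and uniformity in $z$ is automatic.

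\subsection{Boundary asymptotics}
By a $k\times k$ \textit{GUE matrix} we mean a random Hermitian matrix $H$ with density proportional to $e^{-\Tr(H^2)/2}$. We write $F_k(x):=\Prob(\lambda_{\max}(H)<x)$.

\begin{theorem}[{\cite[Theorem 1.3]{DS}}]
\label{th:main}
Fix $k\in\mathbb{N}$ and $L>0$. Uniformly in the disc $|z|\le 1+L/\sqrt N$,
\begin{equation}
R_{2k}(z)=\Lambda_k(z)\,F_k\big(\sqrt N(1-|z|^2)\big)\,(1+o(1)),\qquad N\to\infty. \label{main}
\end{equation}
\end{theorem}
\begin{proof}
This is given in Section \ref{se:clt}.
\end{proof}

\begin{remark}
The link with Painlev\'e transcendents comes from Tracy and Widom \cite{TW}, who showed that $F_k'/F_k$ solves the $\sigma$-form of Painlev\'e IV. We make no use of this fact.
\end{remark}

\subsection{Merging of charges in the bulk}
For $p\geq k$, the \textit{Wishart matrix} $W_{k,p}$ is defined by
\begin{equation}
W_{k,p}=g_1g_1^\dagger+\dots+g_pg_p^\dagger, \label{wishart}
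\end{equation}
where the $g_i$ are independent standard complex Gaussian vectors in $\C^k$. For Hermitian matrices, $S>T$ means that $S-T$ is positive definite, and $\mu$ denotes the Haar probability measure on $U(k)$. The identities behind Theorem \ref{th:main} also give the two bulk results for integer exponents in \cite{DS}.

\begin{theorem}[{\cite[Theorems 1.15 and 1.5]{DS}}]
\label{th:bulk}
Fix $z$ with $|z|<1$. The following hold as $N\to\infty$, uniformly for $u_j,v_j$ in compact subsets of $\C$.

\textup{(i)} With $x_j=z+u_j/\sqrt N$, $y_j=z+v_j/\sqrt N$, $A=\diag(u_1,\dots,u_k)$ and $B=\diag(v_1,\dots,v_k)$,
\begin{equation}
\begin{split}
&\E\prod_{j=1}^k\det(G_N-x_j)\overline{\det(G_N-y_j)}\\
&\qquad=\Lambda_k(z)\,e^{\sqrt N\Tr(\bar zA+z\bar B)}\left(\int_{U(k)}e^{\Tr(U\bar BU^\dagger A)}\,d\mu(U)+o(1)\right).
\end{split} \label{bulk}
\end{equation}

\textup{(ii)} With $z_j=z+u_j/\sqrt N$ and positive integers $k_1\ge k_2$,
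\begin{equation}
\E\prod_{j=1}^2|\det(G_N-z_j)|^{2k_j}=\Lambda_{k_1}(z_1)\Lambda_{k_2}(z_2)\,\frac{\Prob\left(W_{k_2,k_1}<|u_1-u_2|^2I\right)}{|z_1-z_2|^{2k_1k_2}}\,(1+o(1)), \label{two}
\end{equation}
where the quotient is extended to $z_1=z_2$ by continuity.
\end{theorem}
\begin{proof}
This is given in Section \ref{se:bulk}.
\end{proof}

The probability in \eqref{two} is expressible through Painlev\'e V, again by \cite{TW}. The error in \eqref{bulk} is multiplicative, as it is written in \cite{DS}, wherever the group integral stays away from zero. The results of \cite{DS} on truncated unitary matrices, non-integer exponents and several charges at the boundary are not treated here.

\subsection{Relation to earlier proofs}
The statements above and the finite $N$ identities \eqref{duality} and \eqref{exact} are known; our contribution is the argument. Its ingredients have precedents. Lemma \ref{lem:minors} is the principle behind the formula for the mean of a power of a Gaussian double form, see Adler and Taylor \cite[Section 12.3]{AT}. Our use of it replaces the Hubbard--Stratonovich step of \cite{NK} and the identity between two Laplacians in \cite{Gr,LZ}. The Wishart density is due to Goodman \cite{Go}, and the asymptotic normality of sample covariance matrices is classical \cite{An}. The table compares the steps leading to Theorem \ref{th:main}.

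\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{1.9cm}||p{7cm}|p{4.3cm}|}
\hline
Step & Earlier arguments & Present argument\\
\hline
Duality & Ginibre eigenvalue density and kernel, or Grassmann integrals, or Schur functions, or the heat equation & Wick's formula and two $2\times2$ determinants\\
Probability & Laguerre eigenvalue density and its normalization & A translation in the Wishart density\\
Limit & Dominated convergence, a uniformity argument, GUE eigenvalue density and its normalization & Central limit theorem\\
\hline
\end{tabular}
\end{center}

\medskip
The paper is arranged as follows. Section \ref{se:gauss} proves two elementary facts about Gaussian matrices, and Section \ref{se:boundary} deduces Theorem \ref{th:main} from them. Section \ref{se:bulk} treats the bulk and is not needed for Theorem \ref{th:main}.

\section{Gaussian determinants and Wishart matrices}
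\label{se:gauss}

We begin with the observation that the mean of a Gaussian determinant sees only part of the covariance of the entries.

\begin{lemma}
\label{lem:minors}
Let $C$ be a fixed $n\times n$ matrix, and let $\Xi$ be a random $n\times n$ matrix whose entries have centred, jointly Gaussian real and imaginary parts. Then $\E\det(C+\Xi)$ depends on $\Xi$ only through the means of its $2\times2$ minors, $\E(\Xi_{pr}\Xi_{qs}-\Xi_{ps}\Xi_{qr})$.
\end{lemma}
\begin{proof}
By Wick's formula,
\[
\E\det(C+\Xi)=\sum_{\pi}\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\prod_{\{p,q\}\in\pi}\E\big(\Xi_{p\sigma(p)}\Xi_{q\sigma(q)}\big)\prod_{p\text{ unpaired}}C_{p\sigma(p)},
\]
where $\pi$ runs over the sets of disjoint pairs in $\{1,\dots,n\}$. Fix $\pi$ and $\{p,q\}\in\pi$. Exchanging the values $\sigma(p)$ and $\sigma(q)$ reverses the sign of $\sigma$ and affects no factor except the one indexed by $\{p,q\}$. That factor may therefore be replaced by $\frac12\E(\Xi_{p\sigma(p)}\Xi_{q\sigma(q)}-\Xi_{p\sigma(q)}\Xi_{q\sigma(p)})$. Doing this for each pair in turn proves the lemma.
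\end{proof}

Throughout, $Q$ is a $k\times k$ matrix of independent standard complex Gaussian variables, so that $QQ^\dagger$ has the law of $W_{k,k}$, and $dW$ is Lebesgue measure on Hermitian matrices. The next result is standard, and we include its proof for completeness.

\begin{lemma}[Wishart density \cite{Go}]
\label{lem:wishart}
On the cone $W>0$, the matrix $W_{k,p}$ has density $c_{k,p}^{-1}\det(W)^{p-k}e^{-\Tr W}$, where the normalizing constants satisfy
\begin{equation}
C_{N,k}:=\frac{c_{k,N+k}}{c_{k,k}}=\prod_{j=0}^{k-1}\frac{(N+j)!}{j!}. \label{CNk}
\end{equation}
\end{lemma}
\begin{proof}
We have $W_{k,p}=VV^\dagger$, where $V\in\C^{k\times p}$ has density proportional to $e^{-\Tr VV^\dagger}$. Let $\nu$ be the image of Lebesgue measure under $V\mapsto VV^\dagger$. The action $W\mapsto MWM^\dagger$ of $GL_k(\C)$ multiplies $\nu$ by $|\det M|^{2p}$ and $dW$ by $|\det M|^{2k}$. Hence $\det(W)^{-p}d\nu$ and $\det(W)^{-k}dW$ are both invariant. As the action on the cone is transitive, they are proportional, which gives the density. It follows that $C_{N,k}=\E|\det Q|^{2N}$. By Gram--Schmidt, $|\det Q|^2$ is a product of independent Gamma variables of shapes $1,\dots,k$, and this gives \eqref{CNk}.
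\end{proof}

\section{Finite $N$ and boundary asymptotics}
\label{se:boundary}

\subsection{Duality with Wishart matrices}
The proof of the duality is no longer for distinct points than for equal ones, so we give it in that generality.

\begin{proposition}[\cite{NK,Gr}]
\label{prop:duality}
For complex matrices $X=\diag(X_1,\dots,X_k)$ and $Y=\diag(Y_1,\dots,Y_k)$,
\begin{equation}
\E\prod_{j=1}^k\det(X_j+Z)\det(Y_j+Z^\dagger)=\E\det\begin{pmatrix}X&Q\\-Q^\dagger&Y\end{pmatrix}^{N}. \label{duality}
\end{equation}
\end{proposition}
\begin{proof}
The two sides are $\E\det(C+\Xi)$ and $\E\det(C+\widetilde\Xi)$, where
\[
C=\begin{pmatrix}X\otimes I_N&0\\0&Y\otimes I_N\end{pmatrix},\quad
\Xi=\begin{pmatrix}I_k\otimes Z&0\\0&I_k\otimes Z^\dagger\end{pmatrix},\quad
\widetilde\Xi=\begin{pmatrix}0&Q\otimes I_N\\-Q^\dagger\otimes I_N&0\end{pmatrix}.
\]
In both $\Xi$ and $\widetilde\Xi$, a product of two entries from the same block has mean zero. So a $2\times2$ minor has mean zero unless it takes one row and one column from each half. Take row $(\alpha,i)$ and column $(\rho,l)$ from the first half, and row $(\beta,j)$ and column $(\tau,m)$ from the second, with Greek indices in $\{1,\dots,k\}$ and Latin indices in $\{1,\dots,N\}$. The two minors are
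\[
\det\begin{pmatrix}\delta_{\alpha\rho}Z_{il}&0\\0&\delta_{\beta\tau}\overline{Z_{mj}}\end{pmatrix}
\qquad\text{and}\qquad
\det\begin{pmatrix}0&Q_{\alpha\tau}\,\delta_{im}\\-\overline{Q_{\rho\beta}}\,\delta_{jl}&0\end{pmatrix}.
\]
Each has mean $\delta_{\alpha\rho}\delta_{\beta\tau}\delta_{im}\delta_{jl}$, and Lemma \ref{lem:minors} applies.
\end{proof}

For $T\in\C^{k\times k}$ put $\Phi_N(T):=\E\det(T+QQ^\dagger)^N$. If $T$ is positive semidefinite, Lemma \ref{lem:wishart} and the translation $S=T+W$ give
\begin{equation}
\begin{split}
\Phi_N(T)&=\frac1{c_{k,k}}\int_{W>0}\det(T+W)^Ne^{-\Tr W}dW\\
&=\frac{e^{\Tr T}}{c_{k,k}}\int_{S>T}\det(S)^Ne^{-\Tr S}dS=C_{N,k}\,e^{\Tr T}\,\Prob(W_{k,N+k}>T).
\end{split} \label{shift}
\end{equation}
Now take $X=-\sqrt NzI$ and $Y=X^\dagger$ in \eqref{duality}. The block determinant equals $\det(N|z|^2I+QQ^\dagger)$, so that for every $z\in\C$
\begin{equation}
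R_{2k}(z)=N^{-Nk}C_{N,k}\,e^{Nk|z|^2}\;\Prob\left(W_{k,N+k}>N|z|^2I\right). \label{exact}
\end{equation}

\subsection{The central limit theorem}
\label{se:clt}
\begin{proof}[Proof of Theorem \ref{th:main}]
By Stirling's formula, $(N+j)!=\sqrt{2\pi}\,N^{N+j+1/2}e^{-N}(1+O(N^{-1}))$. The factor in front of the probability in \eqref{exact} is therefore
\begin{equation}
N^{-Nk}C_{N,k}\,e^{Nk|z|^2}=\Lambda_k(z)\,(1+O(N^{-1})), \label{stirling}
\end{equation}
with an error independent of $z$. The probability itself equals $\Prob(\lambda_{\max}(H_N)<x)$, where $x=\sqrt N(1-|z|^2)$ and
\[
H_N:=\frac{NI-W_{k,N+k}}{\sqrt N}=\frac1{\sqrt N}\sum_{i=1}^{N+k}(I-g_ig_i^\dagger)-\frac{k}{\sqrt N}\,I.
\]

Give the Hermitian matrices the inner product $\Tr(MM')$, so that the GUE is the standard Gaussian vector of this space. If $M$ is Hermitian with eigenvalues $m_\alpha$, then by unitary invariance $\Tr(Mg_1g_1^\dagger)$ has the law of $\sum_\alpha m_\alpha e_\alpha$, with $e_\alpha$ independent standard exponential variables. Its mean is $\Tr M$ and its variance is $\Tr M^2$. Thus the summands $I-g_ig_i^\dagger$ are centred with identity covariance, and by the central limit theorem $H_N$ converges in law to a GUE matrix $H$.

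Consequently $\lambda_{\max}(H_N)$ converges in law to $\lambda_{\max}(H)$. The function $F_k$ is continuous, because $\det(H-xI)\neq0$ almost surely for each $x$. Convergence of distribution functions to a continuous one is uniform, so
\begin{equation}
\sup_{x\in\mathbb{R}}\big|\Prob(\lambda_{\max}(H_N)<x)-F_k(x)\big|\to0. \label{polya}
\end{equation}
Finally, $|z|\le1+L/\sqrt N$ implies $x\ge-2L-L^2$, and hence $F_k(x)\ge F_k(-2L-L^2)>0$. The error in \eqref{polya} is therefore a uniform relative error, and \eqref{main} follows.
\end{proof}

\begin{remark}
The $o(1)$ in \eqref{main} is in fact $O(N^{-1/2})$. Bentkus \cite{Be} proved that if $\xi_1,\dots,\xi_n$ are i.i.d.\ centred vectors in $\mathbb{R}^d$ with identity covariance, then the law of $n^{-1/2}\sum_i\xi_i$ differs from the standard Gaussian law by $O(d^{1/4}\,\E|\xi_1|^3\,n^{-1/2})$, uniformly over convex sets. Since $\lambda_{\max}$ is convex, this lets us replace $H_N$ in \eqref{polya} by $\sqrt{1+k/N}\,H-kN^{-1/2}I$ at a cost $O(N^{-1/2})$. The latter Gaussian matrix is within $O(N^{-1/2})$ of $H$ in total variation.
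\end{remark}

\section{Several charges in the bulk}
\label{se:bulk}

We first express the general dual average through $\Phi_N$. The identity can also be read off from the Schur expansions of \cite{SS}; we prove it directly. For a treatment of the bulk by Laplace's method, see \cite{Af}.

\begin{lemma}
\label{lem:average}
Both sides of \eqref{duality} are equal to $\int_{U(k)}\Phi_N(UYU^\dagger X)\,d\mu(U)$.
\end{lemma}
\begin{proof}
By continuity we may take $Y$ invertible, and the block determinant in \eqref{duality} is then $\det Y\det(X+QY^{-1}Q^\dagger)$. Put $\phi(D):=\int\det(X+UDU^\dagger)^Nd\mu(U)$. The holomorphic function $M\mapsto\phi(MDM^{-1})$ is constant on $U(k)$, hence on $GL_k(\C)$. Since $UQ$ has the law of $Q$, it follows that
\[
\E\det(X+QY^{-1}Q^\dagger)^N=\E\,\phi(QY^{-1}Q^\dagger)=\E\,\phi(Y^{-1}Q^\dagger Q)=\int\E\det(X+UY^{-1}U^\dagger QQ^\dagger)^Nd\mu(U).
\]
The last step uses that $UQ^\dagger QU^\dagger$ has the law of $QQ^\dagger$. Now multiply by $\det(Y)^N=\det(UYU^\dagger)^N$.
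\end{proof}

\begin{proof}[Proof of Theorem \ref{th:bulk}]
(i) Let $w=\sqrt Nz$, $X=wI+A$ and $Y=\bar wI+\bar B$. As $-Z$ has the law of $Z$, Lemma \ref{lem:average} shows that the left-hand side of \eqref{bulk} is $N^{-Nk}\int\Phi_N(T)\,d\mu(U)$, where
\[
T=UYU^\dagger X=|w|^2I+\bar wA+wU\bar BU^\dagger+U\bar BU^\dagger A=:|w|^2I+(1+|w|)D.
\]
The matrix $D$ stays in a compact set. In view of \eqref{stirling}, it suffices to show that the entire functions
\[
f_N(D):=C_{N,k}^{-1}\,e^{-\Tr T}\,\Phi_N(T),\qquad T=|w|^2I+(1+|w|)D,
\]
tend to $1$ locally uniformly on $\C^{k\times k}$. For $D>0$ we have $f_N(D)=\Prob(W_{k,N+k}>T)$ by \eqref{shift}. This tends to $1$, because $W_{k,N+k}/N\to I$ in probability while $T/N\to|z|^2I<I$. An entire function is determined by its values on the positive definite matrices, so by Montel's theorem it remains to bound $f_N$ locally uniformly.

If $z=0$, then $T=D$. For $W\geq0$, each singular value of $D+W$ exceeds the corresponding one of $W$ by at most $\|D\|$. Hence $|\Phi_N(D)|\le\Phi_N(\|D\|I)$, and \eqref{shift} gives $|f_N(D)|\le e^{2k\|D\|}$.

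If $z\ne0$, write $T=T_1+iT_2$ with $T_1,T_2$ Hermitian. For $D$ in a compact set and large $N$, we have $T_1\ge\frac12N|z|^2I$ and $\Tr T_2^2=O(N)$. For every $S\geq T_1$, the Hermitian matrix $K=S^{-1/2}T_2S^{-1/2}$ then satisfies $\Tr K^2=O(N^{-1})$, so that
\[
|\det(S+iT_2)|^N=\det(S)^N\det(I+K^2)^{N/2}\le\det(S)^Ne^{N\Tr(K^2)/2}=O(1)\det(S)^N.
\]
Taking $S=T_1+QQ^\dagger$ yields $|\Phi_N(T)|\le O(1)\,\Phi_N(T_1)$, and $f_N(D)=O(1)$ by \eqref{shift}.

(ii) We follow the block decomposition used in \cite{DS}, keeping it in matrix form. Apply (i) with $k=k_1+k_2$ and $A=B=\diag(u_1I_{k_1},u_2I_{k_2})$, and put $s=|u_1-u_2|^2$. Let $b$ be the lower left $k_2\times k_1$ block of $U$, and let $J=bb^\dagger$. By unitarity, the diagonal blocks of $U$ have squared Hilbert--Schmidt norms $k_1-\Tr J$ and $k_2-\Tr J$, and each off-diagonal block has squared norm $\Tr J$. Therefore
\begin{equation}
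\Tr(U\bar AU^\dagger A)=k_1|u_1|^2+k_2|u_2|^2-s\Tr J. \label{trace}
\end{equation}
In particular the group integral stays away from zero, and the error in \eqref{bulk} is multiplicative.

The last $k_2$ rows of $U$ have the law of $(VV^\dagger)^{-1/2}V$, with $V$ a standard Gaussian $k_2\times k$ matrix. So $J$ has the law of $S^{-1/2}WS^{-1/2}$, where $S=W+W'$ and $W,W'$ are independent copies of $W_{k_2,k_1}$ and $W_{k_2,k_2}$ respectively. We have $dW\,dW'=\det(S)^{k_2}dJ\,dS$. Integrating out $S$ with Lemma \ref{lem:wishart}, we find that $J$ has density $C_{k_1,k_2}\,c_{k_2,k_1}^{-1}\det(J)^{k_1-k_2}$ on $0<J<I$. For $s>0$, rescaling $J$ by $s$ gives
\begin{equation}
\E\,e^{-s\Tr J}=C_{k_1,k_2}\,s^{-k_1k_2}\,\Prob(W_{k_2,k_1}<sI),\qquad C_{k_1,k_2}=\frac{G(1+k_1+k_2)}{G(1+k_1)G(1+k_2)}. \label{laplace}
\end{equation}
Substituting \eqref{trace} and \eqref{laplace} into \eqref{bulk}, with $s=N|z_1-z_2|^2$, we obtain \eqref{two}.
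\end{proof}

\end{document}
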